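\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\epsilon}

\title{Block-transitive $3$-$(v,k,1)$ designs with exceptional socle are inversive planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an almost simple group with socle $T$ of exceptional Lie type acts block-transitively on a non-trivial $3$-$(v,k,1)$ design. We show that $T$ is a Suzuki group ${}^2B_2(q)$ and that the design is an inversive plane of order $q$. This contains a theorem of Lan, Liu and Yin, and it rules out the two families with socle $G_2(q)$ that they left open. Like their proof, ours starts from the known list of large maximal subgroups. We replace all of their machine computations by short arguments and by estimates that can be checked by hand.
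\end{abstract}

\section{Introduction}

A \emph{$t$-$(v,k,1)$ design}, or \emph{Steiner $t$-design}, is a pair $\cD=(\cP,\cB)$ in which $\cP$ is a set of $v$ \emph{points}, $\cB$ is a family of $k$-subsets of $\cP$ called \emph{blocks}, and any $t$ points belong to exactly one block. It is \emph{non-trivial} when $t<k<v$. If a group $G$ of permutations of $\cP$ preserves $\cB$ and has a single orbit on it, then $\cD$ is called \emph{$G$-block-transitive}.

Huber~\cite{Huber} determined the flag-transitive Steiner $3$-designs, but much less is known about the block-transitive ones. For these, $G$ is primitive on points by Mann and Tuan~\cite{MT}, and it is affine or almost simple by Gan and Liu~\cite{GL}. Lan, Liu and Yin treated alternating socles in~\cite{LLYalt} and socles of exceptional Lie type in~\cite{LLY}.

The exceptional groups do give examples. A $3$-$(q^2+1,q+1,1)$ design is an \emph{inversive plane} of order $q$, and the Suzuki group ${}^2B_2(q)$ is block-transitive on such a plane; see L\"uneburg~\cite{Lu}. According to~\cite[Theorem~1.1]{LLY}, every example with exceptional socle $T$ satisfies one of the following:
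\begin{itemize}
\item $T={}^2B_2(q)$ and the design is an inversive plane of order $q$;
\item $T=G_2(q)$ with $q>10^5$, and a point stabilizer in $T$ is $\SL_3(q).2$ or $\SU_3(q).2$.
\end{itemize}
We give a simpler proof, which also shows that the second alternative never occurs. As in~\cite{LLY}, we count ${}^2G_2(3)'$, $G_2(2)'$ and ${}^2F_4(2)'$ among the exceptional groups.

\begin{theorem}\label{th:main}
Let $T$ be a finite simple exceptional group of Lie type, let $T\le G\le\Aut(T)$, and suppose that $\cD$ is a non-trivial $G$-block-transitive $3$-$(v,k,1)$ design. Then $T={}^2B_2(q)$ with $q=2^e$ and $e>1$ odd, $G=T.f$ with $f\mid e$, and $(v,k)=(q^2+1,q+1)$. Thus $\cD$ is an inversive plane of order $q$.
\end{theorem}

The proof in~\cite{LLY} first shows that a point stabilizer $G_\alpha$ is \emph{large}, meaning that $|G_\alpha|^3\ge|G|$. For most candidates it then bounds $q$ by running the extended Euclidean algorithm on polynomials in {\sc Magma}, and searches the remaining values of $q$ and $k$. We keep the first step and replace the rest by three observations. Let $b$ be the number of blocks and put $a=b/\gcd(b,v)$.
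\begin{enumerate}[(i)]
\item The integer $a$ exceeds $\sqrt v-2$, divides $|G_\alpha|$, and is coprime to $v(v-3)/2$. So it can be bounded just by deleting factors from $|G_\alpha|$.
\item A long root element lying in $G_\alpha$ fixes many points. This forces $k$ to be small and $a$ to be much larger than $\sqrt v$. This observation settles $G_2(q)$.
\item In a parabolic action of a group of rank at least $2$, some block is fixed by a Sylow subgroup in the defining characteristic, and counting pairs of opposite points gives a contradiction. Only two types of parabolic subgroup, both in $E_6(q)$, need a separate argument.
\end{enumerate}
In addition, one count handles the $2$-transitive actions of the Suzuki and Ree groups together. We need no search over $q$ or $k$, no tables of subdegrees and no primitive prime divisors. The remaining arithmetic is displayed in three tables.

Several ingredients come from earlier work. The reduction to large subgroups and the bound $b/v>\sqrt v-2$ are from~\cite{LLY}. So is the partition by fixed blocks in Lemma~\ref{lm:rank1}, which develops an idea in~\cite{GL}. Our fixed point bound is that of Camina and Siemons~\cite{CS} for linear spaces, applied to a derived design. A similar bound appears in~\cite{GL}, and in~\cite{LLYalt} it is used, together with three-point stabilizers, for alternating groups. The prime divisors of $a$ are analogous to the significant primes of Camina, Neumann and Praeger~\cite{CNP}. The use of the $p'$-part of $|G_\alpha|$, and of a $p$-power subdegree in parabolic actions, is familiar from Saxl's work on linear spaces~\cite{Saxl}. Apart from primitivity and the standard parameter formulae, we prove every fact about designs that we use.

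\section{Preliminaries}

Group notation follows the Atlas~\cite{Atlas}. A sign $\eps=\pm$, also read as $\pm1$, distinguishes untwisted from twisted groups, so that $\SL_3^-(q)=\SU_3(q)$ and $E_6^-(q)={}^2E_6(q)$. We write $m_p$ for the $p$-part of a positive integer $m$, and $m_{p'}=m/m_p$.

In a $3$-$(v,k,1)$ design, the total number of blocks and the numbers of blocks through one and through two given points are the integers
\[
b=\frac{v(v-1)(v-2)}{k(k-1)(k-2)},\qquad
\lambda_1=\frac{(v-1)(v-2)}{(k-1)(k-2)},\qquad
\lambda_2=\frac{v-2}{k-2}.
\]
An automorphism that preserves a set of three or more points of a block fixes that block.

\begin{lemma}\label{lm:k}
Let $\cD$ be a non-trivial $3$-$(v,k,1)$ design.
\begin{enumerate}[\rm (a)]
\item {\rm (Cameron~\cite{Cam})} We have $(k-1)(k-2)\le v-2$, and so $k<\sqrt v+2$.
\item If an automorphism $g\ne1$ fixes exactly $f>0$ points, then $k<2v/f+2$.
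\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a block $B$ and points $\alpha\in B$ and $\beta\notin B$. The $k-1$ blocks through $\alpha$, $\beta$ and a second point of $B$ are distinct. Hence $k-1\le\lambda_2$.

(b) Let $g$ fix $\alpha$ and move $\beta$. The block through $\alpha,\beta,\beta^g$ has at most $k-2$ fixed points. Any other block through $\alpha$ and $\beta$ is moved by $g$, so it has at most one fixed point besides $\alpha$. Thus $f\le(k-2)+(\lambda_2-1)<2\lambda_2$, and $k-2=(v-2)/\lambda_2<2v/f$.
\end{proof}

\begin{lemma}[{\cite[Corollary~2.3(a)]{MT}}]\label{lm:prim}
A block-transitive automorphism group of a non-trivial $3$-$(v,k,1)$ design is primitive on points.
\end{lemma}

\begin{lemma}\label{lm:a}
Let $\cD$ be a non-trivial $G$-block-transitive $3$-$(v,k,1)$ design, let $\alpha$ be a point, and put $a=b/\gcd(b,v)$.
\begin{enumerate}[\rm (a)]
\item $a\ge b/v>\max\{\sqrt v-2,\ v^2/k^3\}$.
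\item $a$ divides $(v-1)(v-2)/2$ and is coprime to $v(v-3)/2$.
\item If a finite $G$-set $\Omega$ has a $G$-equivariant map to the set of $3$-subsets of $\cP$, then $b$ divides $|\Omega|$.
\item If $K\le G_\alpha$ fixes three points, then $a$ divides $|G_\alpha:K|$. In particular, $a$ divides $|G_\alpha|$.
\item Every prime divisor $r$ of $(v-1)(v-2)$ with $r\ge\sqrt v+2$ divides $|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lm:k}(a), $b/v\ge(v-1)/k>(v-4)/(\sqrt v+2)=\sqrt v-2$. Also $b>(v/k)^3$, since $k<v$.

(b) The integer $a$ is the numerator of $b/v=\lambda_1/k$ in lowest terms. So it divides $\lambda_1$, and hence it divides $\lambda_1\binom{k-1}{2}=\binom{v-1}{2}=1+v(v-3)/2$.

(c) Sending each $3$-subset to its block gives an equivariant map $\Omega\to\cB$. Its $b$ fibres have equal size.

(d) Part (c) applies to the set of cosets of $K$ in $G$, which has size $v|G_\alpha:K|$.

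(e) Since $r>k$, the prime $r$ divides $b$, and $b$ divides $|G|$.
\end{proof}

We close this section with the list of possible point stabilizers. The numerical columns of Tables~\ref{tb:div} and~\ref{tb:root} are not part of the quoted result; they are justified in Section~\ref{sec:proof}.

\begin{theorem}[{\cite[Theorem~1.2]{ABD}, \cite[Theorems~5 and~7]{AB}}]\label{th:large}
Let $G$ be almost simple with socle $T$ of exceptional Lie type over $\mathbb F_q$, where $T$ is not ${}^2B_2(q)$, ${}^2G_2(3)'$, $G_2(2)'$ or ${}^2F_4(2)'$. Let $H$ be a core-free maximal subgroup of $G$ with $|H|^3>4|G|$. Then, up to an automorphism of $T$, one of the following holds.
\begin{enumerate}[\rm (a)]
\item $H\cap T$ is parabolic.
\item $H\cap T$ is a subfield subgroup over $\mathbb F_t$, where $q=t^3$.
\item $T=G_2(q)$ and $H\cap T=\SL_3^\eps(q).2$.
\item $(T,H\cap T)$ is $(G_2(3),2^3.\SL_3(2))$, $(G_2(3),\PSL_2(13))$ or $(G_2(4),\mathrm J_2)$.
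\item $(T,H\cap T)$ appears in Table~\ref{tb:div} or Table~\ref{tb:root}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\caption{Candidates excluded by divisibility. Here $q=p^e$ and $v\equiv3\pmod m$.}\label{tb:div}
\smallskip
\begin{tabular}{@{}rlllll@{}}
\toprule
 & $T$ & Type of $H\cap T$ & $v$ & $m$ & Bound for $a$\\
\midrule
1 & ${}^2G_2(q)$ & $2\times\PSL_2(q)$ & $q^2(q^2-q+1)$ & $q+1$ & $e(q-1)$\\
2 & $G_2(q)$ & $A_1(q)^2$ & $q^4(q^4+q^2+1)$ & $q^2-1$ & $2e$\\
3 & & ${}^2G_2(q)$ & $q^3(q^3-1)(q+1)$ & & $2e(q^2-q+1)$\\
4 & & $G_2(q^{1/2})$ & $q^3(q^3+1)(q+1)$ & & $6e(q-1)^2$\\
5 & ${}^3D_4(q)$ & $G_2(q)$ & $q^6(q^8+q^4+1)$ & $q^2-1$ & $3e$\\
6 & & $A_1(q)A_1(q^3)$ & $q^8(q^8+q^4+1)$ & $q^2-1$ & $3e$\\
7 & ${}^2F_4(q)$ & ${}^2B_2(q)\wr2$, $C_2(q).2$ & $>q^{15}$ & & $eq^6$\\
8 & $F_4(q)$ & $B_4(q)$ & $q^8(q^8+q^4+1)$ & $q^4-1$ & $2e(q^4+1)$\\
9 & & ${}^2F_4(q)$ & $q^{12}(q^6-1)(q^4+1)(q^3-1)(q+1)$ & & $2e(q^2+1)(q^6+1)$\\
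10 & & $C_2(q)\wr2$, $C_2(q^2).2$ ($p=2$), & $>q^{30}$ & & $eq^{12}$\\
 & & $A_1(q)G_2(q)$ ($p>2$) & & &\\
11 & $G_2(4)$ & $\PSL_2(13)$ & $2^{10}\cdot3^2\cdot5^2$ & & $91$\\
12 & $G_2(5)$ & $G_2(2)$ & $5^6\cdot31$ & $4$ & $189$\\
13 & $G_2(11)$ & $\mathrm J_1$ & $2^3\cdot3^2\cdot5\cdot11^5\cdot37$ & & $133$\\
14 & ${}^3D_4(2)$ & $7^2{:}\SL_2(3)$ & $2^9\cdot3^3\cdot13$ & & $49$\\
15 & $F_4(2)$ & $\PSL_4(3).2$ & $2^{16}\cdot5\cdot7^2\cdot17$ & & $3^6\cdot13$\\
16 & $F_4(3)$ & ${}^3D_4(2).3$ & $2^3\cdot3^{19}\cdot5^2\cdot13\cdot41\cdot73$ & & $49$\\
17 & ${}^2E_6(2)$ & $\Omega_7(3)$ & $2^{27}\cdot5\cdot7\cdot11\cdot17\cdot19$ & & $3^{10}\cdot13$\\
18 & & $\mathrm{Fi}_{22}$ & $2^{19}\cdot7\cdot17\cdot19$ & $55$ & $39$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\caption{Candidates excluded by long root elements. Here $v>q^x$, $a<q^y$ and $k<q^z$.}\label{tb:root}
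\smallskip
\begin{tabular}{@{}rlllrrr@{}}
\toprule
 & $T$ & Type of $H\cap T$ & Bound for $n/h$ & $x$ & $y$ & $z$\\
\midrule
1 & ${}^3D_4(q)$ & $(q^2+q+1)A_2(q).2$ & $(q^2-q+1)(q^4-q^2+1)$ & 16 & 9 & 7\\
2 & & $(q^2-q+1)A_2^-(q).2$ & $(q^2+q+1)(q^4-q^2+1)$ & 17 & 9 & 8\\
3 & & ${}^3D_4(q^{1/2})$ & $(q+1)(q^4-q^2+1)$ & 14 & 9 & 6\\
4 & $F_4(q)$ & $D_4(q).\mathrm S_3$, ${}^3D_4(q).3$ & $(q^2+1)(q^4+1)$ & 21 & 18 & 8\\
5 & & $A_1(q)C_3(q)$ ($p>2$), $F_4(q^{1/2})$ & $3q^{10}$ & 26 & 15 & 12\\
6 & $E_6^\eps(q)$ & $F_4(q)$ & $q^6+q^3+1$ & 24 & 23 & 8\\
7 & & $(q-\eps)D_5^\eps(q)$ & $3q^8$ & 31 & 28 & 11\\
8 & & $A_1(q)A_5^\eps(q)$, $C_4(q)$ ($p>2$), $E_6^\pm(q^{1/2})$ ($\eps=+$), & $3q^{14}$ & 37 & 23 & 17\\
 & & $(q-\eps)^2D_4(q).\mathrm S_3$, $(q^2+\eps q+1)\,{}^3D_4(q).3$ & & & &\\
9 & $E_7(q)$ & $(q-\eps)E_6^\eps(q).2$ & $3q^{12}$ & 51 & 45 & 15\\
10 & & $A_1(q)D_6(q)$, $A_7^\eps(q).2$, $A_1(q)F_4(q)$, $E_7(q^{1/2})$ & $3q^{20}$ & 63 & 39 & 23\\
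11 & $E_8(q)$ & $A_1(q)E_7(q)$, $D_8(q)$, $A_2^\eps(q)E_6^\eps(q).2$, $E_8(q^{1/2})$ & $3q^{36}$ & 111 & 73 & 39\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
(a) The list is that of~\cite{ABD}, adjusted in three ways.
\begin{itemize}
\item We include three further entries from~\cite{AB}: $\PSL_2(13)$ in $G_2(3)$, $(q-1)D_5(q)$ in $E_6(q)$, and type ${}^3D_4(2)$ in ${}^2E_6(2)$.
\item We omit the entries that are not maximal by~\cite{Craven,BBR}: $\mathrm A_9$, $\mathrm A_{10}$ and $\mathrm J_2$ in $F_4(2)$, $\mathrm J_3$ and $\mathrm A_{12}$ in ${}^2E_6(2)$, and $\mathrm{Fi}_{22}$ in $E_7(2)$.
\item We assume $|H|^3>4|G|$ instead of $|H|^3\ge|G|$. This removes $2^3.\SL_3(2)$ in $G_2(5)$, $G_2(2)$ in $G_2(7)$, and the two unitary subgroups of ${}^2F_4(8)$. It also avoids borderline subgroups of $E_6^\eps(2)$, such as $\PSL_3(8).3$, which are not listed in~\cite{ABD}.
\end{itemize}
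Unless $T$ is $E_7(q)$ or $E_8(q)$, the statement can also be read from the complete lists of maximal subgroups in~\cite{BHRD,Craven,Malle}.

(b) Put $d=\gcd(3,q-\eps)$ for $T=E_6^\eps(q)$, $d=\gcd(2,q-1)$ for $T=E_7(q)$, and $d=1$ otherwise. Let $\Pi$ be the product of the orders of the factors displayed in an entry, with each Lie factor taken to be simply connected. Then $|H\cap T|\le\Pi$. If $d=1$ or the subgroup has maximal rank, then $|H\cap T|=\Pi/d$.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The following assumptions and notation hold for the rest of the paper.

\begin{hypothesis}
The group $T$ is simple of exceptional Lie type over $\mathbb F_q$, where $q=p^e$ with $p$ prime, and $T\le G\le\Aut(T)$. The $3$-$(v,k,1)$ design $\cD=(\cP,\cB)$ is non-trivial and $G$-block-transitive, $\alpha$ is a point, and $a=b/\gcd(b,v)$.
\end{hypothesis}

Lemma~\ref{lm:prim} shows that $G_\alpha$ is maximal in $G$ and that $G=TG_\alpha$. So $v=|T:T_\alpha|$, and $|G_\alpha|$ divides $|\Out(T)||T_\alpha|$.

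\begin{lemma}\label{lm:large}
If $T\ne{}^2B_2(q)$, then $|G_\alpha|^3>4|G|$.
\end{lemma}

\begin{proof}
We must show that $|G_\alpha|>2\sqrt v$. The group $T$ has an element of order $3$. This element has a $3$-cycle, so it fixes a block $B$. Hence $|G_\alpha|=|G_B|\,b/v>3(\sqrt v-2)$, which suffices if $v\ge36$. If $v<36$, then $|G_\alpha|\ge504/v>12>2\sqrt v$.
\end{proof}

\subsection{Estimation methods}

We exclude most candidates by contradicting one of the inequalities
\begin{equation}\label{eq:test}
a>\sqrt v-2,\qquad ak^3>v^2
\end{equation}
of Lemma~\ref{lm:a}(a). For this we need upper bounds for $a$ and $k$.

\medskip\noindent\emph{Bounding $a$.} By Lemma~\ref{lm:a}(b),(d), the integer $a$ divides $|\Out(T)||T_\alpha|$, and
\begin{equation}\label{eq:coprime}
\gcd(a,m)=1\quad\text{if $m$ divides $v$ or $v-3$, and $m$ is odd or divisible by $4$.}
\end{equation}
In particular,
\begin{equation}\label{eq:pprime}
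a\le\bigl(|\Out(T)||T_\alpha|\bigr)_{p'}\quad\text{if $p^2$ divides $v$.}
\end{equation}
Group orders are taken from~\cite[Tables~5.1.A and~5.1.B]{KL}. The order of $\Out(T)$ is $3e$ for ${}^3D_4(q)$, is $2de$ for $E_6^\eps(q)$, $F_4(2^e)$ and $G_2(3^e)$, and is $de$ for the other groups in the infinite families. Note that $2e\le q$. The order of a simply connected group of Lie type is a polynomial in $q$, and if its degree is $D$, then its value lies strictly between $q^D/2$ and $q^D$.

\medskip\noindent\emph{Bounding $k$.} Suppose that $T$ has $n$ long root elements, and that $h>0$ of them lie in $T_\alpha$. On average these $n$ elements fix $vh/n$ points, so Lemma~\ref{lm:k}(b) gives
\begin{equation}\label{eq:root}
k<2n/h+2.
\end{equation}
The number of long root elements in a group of Lie type is $q-1$ times the index of the parabolic subgroup normalizing a long root subgroup. The values we need are as follows.
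\[
\begin{array}{ll@{\qquad}ll}
A_l^\eps: & (q^{l+1}-\eps^{l+1})(q^l-\eps^l)/(q-\eps) & F_4: & (q^{12}-1)(q^4+1)\\
C_l: & q^{2l}-1 & E_6^\eps: & (q^{12}-1)(q^4+1)(q^6+\eps q^3+1)\\
D_l^\eps: & (q^l-\eps)(q^{l-2}+\eps)(q^{2l-2}-1)/(q^2-1) & E_7: & (q^{18}-1)(q^{14}-1)(q^6+1)/(q^4-1)\\
{}^3D_4: & (q^2-1)(q^8+q^4+1) & E_8: & (q^{30}-1)(q^{12}+1)(q^{10}+1)(q^6+1)
\end{array}
\]
Each of these exceeds half of its leading term, and those on the right are less than $3/2$ times their leading terms.

For example, let $T=E_8(q)$ and let $T_\alpha$ have type $A_1(q)E_7(q)$. Then $|T|>q^{247}$ and $|T_\alpha|<q^{136}$, so $v>q^{111}$. By~\eqref{eq:pprime}, $a<eq^{72}<q^{73}$. Also $n/h<3q^{58-34}$, so $k<q^{27}$. Hence $ak^3<q^{154}<v^2$, contrary to~\eqref{eq:test}.

\subsection{Special candidates}

We begin with some actions of small degree.

\begin{table}[ht]
\centering\footnotesize
\caption{Small degrees $v$, each with a prime divisor $r$ of $(v-1)(v-2)$.}\label{tb:small}
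\smallskip
\begin{tabular}{@{}ll@{}}
\toprule
$T$ & $(v,r)$\\
\midrule
${}^2G_2(3)'$, $G_2(2)'$ & $(28,13)$, $(36,17)$, $(63,61)$\\
${}^2F_4(2)'$ & $(1600,47)$, $(1755,877)$, $(2304,1151)$, $(2925,79)$, $(12480,367)$, $(14976,599)$\\
${}^2B_2(8)$ & $(560,43)$, $(1456,97)$, $(2080,1039)$\\
$G_2(3)$ & $(351,349)$, $(378,47)$, $(3159,1579)$, $(3888,67)$\\
$G_2(4)$ & $(416,83)$, $(2016,53)$, $(2080,1039)$\\
$G_2(5)$ & $(7750,149)$, $(7875,127)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lm:small}
The group $T$ is not ${}^2G_2(3)'$, $G_2(2)'$ or ${}^2F_4(2)'$, and if $T={}^2B_2(8)$ then $T_\alpha$ is parabolic. Moreover, $T_\alpha$ is not as in Theorem~\ref{th:large}{\rm(d)}, nor as in Theorem~\ref{th:large}{\rm(c)} with $q\le5$.
\end{lemma}

\begin{proof}
In the cases to be excluded, the Atlas~\cite{Atlas} and Lemma~\ref{lm:large} show that $v=9$ or that $v$ appears in Table~\ref{tb:small}. If $v=9$, then $k-2$ divides $7$ and $2\le k-2<3$, which is impossible. Each prime $r$ in the table exceeds $\sqrt v+2$ and does not divide $|\Aut(T)|$, contrary to Lemma~\ref{lm:a}(e).
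\end{proof}

The next three lemmas deal with the parabolic actions of the remaining groups.

\begin{lemma}\label{lm:rank1}
Suppose that $T$ is ${}^2B_2(q)$ or ${}^2G_2(q)$ and that $T_\alpha$ is parabolic. Then $T={}^2B_2(q)$, $v=q^2+1$ and $k=q+1$.
\end{lemma}

\begin{proof}
Here $p$ is $2$ or $3$ respectively, $e$ is odd, and $v=q^p+1$. The group $O_p(T_\alpha)$ is regular on $\cP\setminus\{\alpha\}$, and its centre $Z_\alpha$ is elementary abelian of order $q$.

Fix $1\ne g\in Z_\alpha$. For $\beta\ne\alpha$, let $B_\beta$ be the block through $\alpha,\beta,\beta^g$ if $p=2$, and the block through $\beta,\beta^g,\beta^{g^2}$ if $p=3$. Then $g$ fixes $B_\beta$, so $B_\gamma=B_\beta$ for all $\gamma\in B_\beta\setminus\{\alpha\}$. The sets $B_\beta\setminus\{\alpha\}$ therefore partition $\cP\setminus\{\alpha\}$. Each has size $k$ or $k-1$, and this size is divisible by $p$. So they have a common size $\kappa$, and $\kappa=k-1$ if $p=2$.

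As $\kappa$ divides $q^p$ and $k<\sqrt v+2$, we have $\kappa=p^j$ with $1\le j<pe$. Since $\lambda_1$ is an integer, $\kappa-1$ divides $(v-1)(v-2)$, and so it divides $p^{pe}-1$. Thus $j$ is a proper divisor of $pe$, which gives $j\le e$ and $\kappa\le q$.

Now consider the triples $(\gamma,\beta,u)$ with $\gamma,\beta$ distinct points and $1\ne u\in Z_\gamma$. They form a $G$-set of size $v(v-1)(q-1)$, with the equivariant map $(\gamma,\beta,u)\mapsto\{\gamma,\beta,\beta^u\}$. By Lemma~\ref{lm:a}(c), $v-2$ divides $(q-1)k(k-1)(k-2)$. Since $v-2$ is coprime to $\kappa$,
\[
\frac{q^p-1}{q-1}\quad\text{divides}\quad\frac{k(k-1)(k-2)}{\kappa}\in\{\kappa^2-1,\ (\kappa-1)(\kappa-2)\}.
\]
The number on the right is positive and less than $q^2$, so $p=2$. Then $2^e+1$ divides $2^{2j}-1$. The order of $2$ modulo $2^e+1$ is $2e$, so $j=e$ and $k=q+1$.
\end{proof}

We use standard facts about groups with a split $BN$-pair; see~\cite[Chapter~2]{Carter}. For twisted groups, the rank, roots and root subgroups in the next lemma are those of the $BN$-pair.

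\begin{lemma}\label{lm:parabolic}
If $T$ has rank at least $2$, then $T_\alpha$ is not a parabolic subgroup that is conjugate to its opposite.
\end{lemma}

\begin{proof}
Suppose that it is. We may take $T_\alpha$ to be a standard parabolic subgroup, containing the Sylow $p$-subgroup $U$ generated by the positive root subgroups. Choose a simple root $s$ whose negative root subgroup $X_{-s}$ is not in $T_\alpha$. Let $P$ be the corresponding minimal parabolic subgroup, and put
\[
V=O_p(P),\qquad L=\alpha^P.
\]
Then $|L|=|X_s|+1\ge3$. Since $V$ is normal in $P$ and fixes $\alpha$, it fixes $L$ pointwise. So $V$ fixes some block $B$.

We claim that every $V$-orbit on $\cP$ is an orbit of a Sylow $p$-subgroup of $T$. By the Bruhat decomposition, each point has the form $\alpha^{wu}$, where $w$ represents an element of the Weyl group and $u\in U$. As $U$ normalizes $V$, it suffices to consider $\beta=\alpha^w$. The group $U^w$ fixes $\beta$ and contains one of $X_s$ and $X_{-s}$; call it $X$. Then $XV$ is a Sylow $p$-subgroup of $T$ and $\beta^{XV}=\beta^V$, as claimed.

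Call two points \emph{opposite} if their stabilizers in $T$ are opposite parabolic subgroups. This relation is $G$-invariant, and each point has $c=|O_p(T_\alpha)|$ opposites. By block-transitivity, every block contains exactly
\begin{equation}\label{eq:pairs}
\frac{vc\lambda_2}{b}=\frac{ck(k-1)}{v-1}
\end{equation}
ordered pairs of opposite points. The stabilizer in $T$ of such a pair is a Levi subgroup, whose order has $p$-part $|U|/c$.

Consequently, the $V$-orbit of an opposite pair in $B$ has length at least $|V|c/|U|=c/|X_s|$. The Weyl group is dihedral of order $12$ or $16$, or has type $F_4$ or $E_l$. So at least five positive roots involve $s$, and $c/|X_s|\ge2^4$. It follows that $B$ contains a $V$-orbit of at least four points. By the claim, a Sylow $p$-subgroup $S$ of $T$ preserves this orbit, and hence fixes $B$.

Every $S$-orbit on ordered opposite pairs has length divisible by $c$. So~\eqref{eq:pairs} shows that $v-1$ divides $k(k-1)$. But $k(k-1)\le2(k-1)(k-2)<2(v-1)$, and therefore $v-1=k(k-1)$. Then $v-2\equiv1\pmod{k-2}$. This is impossible, since $k-2\ge2$ divides $v-2$.
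\end{proof}

\begin{lemma}\label{lm:E6}
If $T$ has rank at least $2$, then $T_\alpha$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose that it is. The longest element of the Weyl group is $-1$ unless $T=E_6(q)$. So Lemma~\ref{lm:parabolic} shows that $T=E_6(q)$ and that the symmetry of the diagram changes the type of $T_\alpha$. As $G=TG_\alpha$, the group $G$ preserves the types of all parabolic subgroups. Hence $T_\alpha$ is a maximal parabolic subgroup, of type $D_5$ or $A_1A_4$.

Define $s$ and $L$ as in the previous proof, and call the $T$-images of $L$ \emph{lines}. Lines have $q+1$ points and are permuted by $G$. The number $\rho$ of lines through $\alpha$ is the index in $T_\alpha$ of the parabolic subgroup obtained by also deleting the nodes adjacent to $s$. Apply Lemma~\ref{lm:a}(c) to the $v\rho q(q-1)$ choices of a line together with an ordered triple of distinct points on it. It follows that $a$ divides $\rho q(q-1)$.

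For type $A_1A_4$ we have $\rho=(q+1)(q^2+1)(q^5-1)/(q-1)$. So $a<2q^9$, while $v>q^{25}$. For type $D_5$ we have
\[
\rho=(q+1)(q^2+1)(q^3+1)(q^4+1),\qquad v=(q^8+q^4+1)(q^9-1)/(q-1).
\]
Here $q^2-q+1$ divides $v$, and $(q+1)(q^2+1)$ divides $v-3$. By~\eqref{eq:coprime}, $a\le q(q-1)(q^4+1)<q^6$, while $v>q^{16}$. In both cases $a<\sqrt v-2$, contrary to~\eqref{eq:test}.
\end{proof}

We now come to the case left open in~\cite{LLY}.

\begin{lemma}\label{lm:G2}
If $T=G_2(q)$, then $T_\alpha$ is not $\SL_3^\eps(q).2$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $v=q^3(q^3+\eps)/2$, and $q\ge7$ by Lemma~\ref{lm:small}. Applying a graph automorphism if necessary when $p=3$, we may assume that $\SL_3^\eps(q)$ is generated by long root subgroups. We have $n=q^6-1$ and $h\ge(q^3-\eps)(q+\eps)$, so~\eqref{eq:root} gives
\[
k<2(q^2-\eps q+1)+2<\tfrac{12}{5}q^2.
\]

Let $K\cong\SL_2(q)$ be generated by two opposite long root subgroups of $\SL_3^\eps(q)$. Its centralizer in $T$ is a short root subgroup $\SL_2(q)$, and its centralizer in $\SL_3^\eps(q)$ has order $q-\eps$. So the orbit of $\alpha$ under $C_T(K)$ has at least $q(q+\eps)/2\ge3$ points, and $K$ fixes all of them. By Lemma~\ref{lm:a}(d), $a$ divides $|G_\alpha:K|=2q^2(q^3-\eps)|G:T|$. As $a$ is coprime to $p$ by~\eqref{eq:coprime},
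\[
a\le2(q^3+1)|\Out(T)|.
\]
Substituting these two bounds into $v^2<ak^3$, we obtain
\[
q^3-3<\frac{(q^3-1)^2}{q^3+1}<8\left(\tfrac{12}{5}\right)^3|\Out(T)|<111\,|\Out(T)|.
\]
This is false for $q=7,8,9$, where $|\Out(T)|=1,3,4$ respectively. It is also false for $q\ge11$, since $|\Out(T)|\le q$.
\end{proof}

\begin{lemma}\label{lm:rest}
If $T={}^2B_2(q)$, then $T_\alpha$ is parabolic. For the other groups $T$, the subgroup $T_\alpha$ is not as in Theorem~\ref{th:large}{\rm(b)}.
\end{lemma}

\begin{proof}
Let $T={}^2B_2(q)$, and suppose that $T_\alpha$ is not parabolic. Then $q\ge32$ by Lemma~\ref{lm:small}. By~\cite[Table~8.16]{BHRD}, $T_\alpha$ is $\mathrm D_{2(q-1)}$, $(q\pm\sqrt{2q}+1){:}4$, or ${}^2B_2(t)$ with $t^3\le q$. In each case $|T_\alpha|_2\le q^{2/3}$ and $|T_\alpha|_{2'}<4q/3$. So $4$ divides $v$, and $\sqrt v>3q^{5/3}/4$ because $|T|>3q^5/4$. Now~\eqref{eq:pprime} gives $a<4eq/3<\sqrt v-2$, a contradiction.

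Next let $T_\alpha$ be as in Theorem~\ref{th:large}(b), and let $D$ be the degree of the order polynomial of $T$. Then $|T|>t^{3D}/6$ and $|T_\alpha|<t^D$, so $\sqrt v>t^D/\sqrt6$. Also $|T_\alpha|_p=t^3$ if $T={}^2G_2(q)$, and $|T_\alpha|_p\ge t^6$ otherwise. In either case $|T_\alpha|_p>3|\Out(T)|$. Since $p^2$ divides $v$, it follows from~\eqref{eq:pprime} that $a<t^D/3<\sqrt v-2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $T={}^2B_2(q)$, then Lemmas~\ref{lm:rest} and~\ref{lm:rank1} give $(v,k)=(q^2+1,q+1)$. Also $G=T.f$ with $f\mid e$, because $\Out(T)$ is cyclic of order $e$.

Suppose that $T\ne{}^2B_2(q)$. By Theorem~\ref{th:large} and Lemmas~\ref{lm:large}--\ref{lm:rest}, the pair $(T,T_\alpha)$ appears in Table~\ref{tb:div} or Table~\ref{tb:root}. In all these cases $p^2$ divides $v$.

\smallskip\noindent\emph{Table~\ref{tb:div}.} In rows 7 and 10, the bound for $a$ is given by~\eqref{eq:pprime}. In the other rows, we use~\eqref{eq:coprime} to delete from $|\Out(T)||T_\alpha|$ the factors whose prime divisors all divide $v$ or the listed integer $m$. This gives the stated bound at once, except in two rows.
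\begin{itemize}
\item In row 4, $|T_\alpha|=q^3(q-1)^2(q^2+q+1)$ and $(v-1)(v-2)\equiv2q(2q+1)\pmod{q^2+q+1}$. Since $4(q^2+q+1)=(2q+1)^2+3$, the only prime that can divide both $a$ and $q^2+q+1$ is $3$. As $9\nmid q^2+q+1$, the bound follows.
\item In row 18, only the primes $3$ and $13$ survive the deletion. We have $v\equiv4\pmod9$, so $9\nmid a$ by Lemma~\ref{lm:a}(b). Hence $a$ divides $39$.
\end{itemize}
In every row the bound is less than $\sqrt v-2$, contrary to~\eqref{eq:test}.

\smallskip\noindent\emph{Table~\ref{tb:root}.} In each entry, the long root elements of the largest Lie factor of $T_\alpha$ are long root elements of $T$. (In row 4 with $p=2$, we first apply a graph automorphism if necessary.) The formulae after~\eqref{eq:root} therefore give the listed bounds for $n/h$. Then~\eqref{eq:root} gives $k<q^z$; note that $q\ge3$ in row 5.

The bound $a<q^y$ follows from~\eqref{eq:pprime}, except in row 6. There $q^3-\eps$ and $4$ both divide $v$, so $a$ is coprime to $q(q^3-\eps)$, and in particular to $d$. Hence
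\[
a\le2e(q+\eps)^2(q^3+\eps)^2(q^2+1)(q^4+1)(q^6+1)<8eq^{20}\le q^{23}.
\]

The bound $v>q^x$ follows from the general order estimates in rows 8--11 and for $A_1(q)C_3(q)$. For the other entries it follows from the exact value of $v$:
\[
\begin{array}{ll}
\text{rows 1, 2 (type $A_2^\eps$):} & q^9(q^3+\eps)(q^2-\eps q+1)(q^4-q^2+1)/2,\\
\text{row 3:} & q^6(q+1)(q^3+1)(q^4-q^2+1),\\
\text{row 4:} & q^{12}(q^4+1)(q^8+q^4+1)/6\quad\text{or}\quad q^{12}(q^4-1)(q^8-1)/3,\\
\text{row 5 (type $F_4(q^{1/2})$):} & q^{12}(q+1)(q^3+1)(q^4+1)(q^6+1),\\
\text{row 6:} & q^{12}(q^5-\eps)(q^9-\eps)/d,\\
\text{row 7:} & q^{16}(q^8+q^4+1)(q^9-\eps)/(q-\eps).
\end{array}
\]
Every row satisfies $y+3z\le2x$. Thus $ak^3<v^2$, contrary to~\eqref{eq:test}. This completes the proof.
\end{proof}

\end{document}
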